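\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\erf}{erf}
\begin{document}
\title{Energy levels of chaotic systems with a regular series:\\
the exact non-Wigner distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Some classically chaotic systems, such as diamagnetic hydrogen near
its ionization threshold, have level spacings far from the Wigner law.
Zakrzewski, Dupret and Delande reproduced them by coupling equally
spaced levels to a Gaussian orthogonal random matrix, a model which
they could treat only numerically. We solve this model exactly. For
every coupling and every fraction of regular levels, the spacing
distributions of all orders are obtained from explicit integrals of
the resolvent of the even sine kernel. We deduce a duality between
weak and strong coupling, the exact level repulsion, and an essential
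singularity at the largest allowed spacing.
\end{abstract}
\maketitle

According to the conjecture of Bohigas, Giannoni and Schmit \cite{bgs},
the levels of a spinless chaotic system invariant under time reversal
fluctuate like the eigenvalues of the Gaussian Orthogonal Ensemble
(GOE). For this ensemble, the Nearest Neighbor Spacing (NNS)
distribution was found by Gaudin \cite{gaudin,mehta}. Let $S$ be the
operator on $L^2(0,1)$ with the even sine kernel
\begin{equation}
S(k,q)=\frac{2}{\pi}\int_0^t\cos k\mu\,\cos q\mu\,d\mu
=\frac{\sin t(k-q)}{\pi(k-q)}+\frac{\sin t(k+q)}{\pi(k+q)} .
\label{kernel}
\end{equation}
Its eigenvalues lie in $[0,1)$. An interval of $s$ mean spacings is
free of levels with probability $\det(1-S)$, where $t=\pi s/2$, and the
NNS distribution $P(s)$ is the second derivative of this probability
with respect to $s$. The Wigner surmise is a close approximation to it.

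Zakrzewski, Dupret and Delande \cite{zdd} found very different
distributions for the hydrogen atom in a magnetic field near threshold
and for the $x^2y^2$ oscillator. In both systems one adiabatic series
supplies a large share of the levels, and large spacings are missing.
These authors fitted their data by simulating a regular series coupled
to a GOE matrix. They left the analytic calculation of its NNS
distribution open, and to our knowledge it has remained so.

Exact results are known for a constant rank-one perturbation of the GOE
\cite{am,bls}, which does not change the NNS distribution. For regular
states coupled to a GOE, the average spectrum has been studied
\cite{depace}, and for a GOE with an open channel the spacings are
known in a two-level approximation \cite{poli}. Closer to our approach
is the description of level counts by a diffusion \cite{ks,vv}. Its
dependence on the initial angle was recently used to obtain qualitative
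and asymptotic properties of the counts \cite{nik}. Similar diffusion
equations govern rank-one perturbations at the edges of the spectrum
\cite{bv,rr}. They were solved by Painlev\'e Lax pairs in the unitary
and symplectic classes \cite{bv,rumanov}, while the orthogonal soft
edge was treated by a different and much longer analysis \cite{mo}.

In this paper, we obtain the complete distribution of the number of
levels in an interval for the model of Ref.~\cite{zdd}, at all values
of its parameters. The main new ingredient is a derivative of order
one half, which gives the solution of the orthogonal bulk diffusion
equation for an arbitrary initial angle. We first state the result,
then prove it, and finally discuss its consequences.

The hamiltonian of the model is
\begin{equation}
H=\begin{pmatrix}{\rm diag}(\epsilon_n)&\hat V\\ \hat V^T&H_N\end{pmatrix},
\qquad \epsilon_n=\epsilon_0+\frac nr,\quad |n|\le M .
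\label{model}
\end{equation}
Here $H_N$ is an $N\times N$ GOE matrix with level density $1-r$ at the
band center $E=0$, and all elements of $\hat V$ are equal to $V>0$. The
offset $\epsilon_0$ is uniform in $[0,1/r)$ and independent of $H_N$.
We let $M,N\to\infty$ and consider the levels near $E=0$. Their mean
spacing is 1, and $0<r<1$ is the fraction of regular levels. We define
\begin{equation}
\nu=\frac r{1-r},\qquad \eta=\pi^2r(1-r)V^2,\qquad
g=\frac12\left(\eta+\frac1\eta\right),
\end{equation}
so that $\nu$ is the ratio of regular to chaotic levels used in
Ref.~\cite{zdd}.

Let $F(s;z)$, with $0\le z<1$, be the limit of the average of $z^n$,
where $n$ is the number of levels in an interval of length $s$. The gap
probability is $F(s)=F(s;0)$. As for any stationary spectrum
\cite{mehta}, the distributions $P_n$ of the distance between two
levels separated by $n$ others follow from
\begin{equation}
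\sum_{n\ge0}z^nP_n(s)=\frac{\partial_s^2F(s;z)}{(1-z)^2},
\qquad P(s)=P_0(s)=F''(s).
\label{spacing}
\end{equation}
To express $F$, put $\xi=1-z^2$ and $D(t)=\det(1-\xi S)$. Let $R$ be
the resolvent kernel, defined for all $k,q$ by
\begin{equation}
R(k,q)=\xi S(k,q)+\xi\int_0^1S(k,p)R(p,q)\,dp .
\label{res}
\end{equation}
It is symmetric, and it is even and entire in each variable. For real
$y$, set $c_\pm=(\sqrt{y^2+t^2}\pm y)/2$ and
\begin{gather}
J_+=\int_1^\infty e^{-c_+(k^2-1)}R(k,1)\,dk,\qquad
J_-=\int_0^1e^{-c_-(1-k^2)}R(k,1)\,dk,\\
h(t,y)=D(t)\left[1-\frac{J_+-zJ_-}{1+z}\right],\label{h}\\
G(t,y)=\int_0^\infty\frac{e^{-v}}{\sqrt{\pi v}}\,
(1-\partial_y)h(t,y+v)\,dv .\label{G}
\end{gather}
Our main result is that, for all $r$ and $V$, the limit $F$ exists and
is
\begin{equation}
\boxed{\;F(s;z)=z^{\lfloor rs\rfloor}\int_0^\pi\frac{d\omega}{\pi}\,
G\!\left(t,\;t\,\frac{g\cos\pi rs+\sqrt{g^2-1}\,\cos\omega}{\sin\pi rs}\right),
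\quad t=\frac{\pi(1-r)s}{2}.\;}
\label{main}
\end{equation}
Here $0^0=1$, and for integer $rs$ the second argument of $G$ is
$+\infty$. Thus the whole two-parameter family is determined by the
operator that occurs in Gaudin's formula.

The proof has five steps. The first reduces the model to two phases.
Let $\lambda_j$ be the eigenvalues of $H_N$, and let $w_j$ be the
square of the sum of the components of the $j$th normalized
eigenvector. By orthogonal invariance, $w_j=\gamma_j/\bar\gamma$, where
the $\gamma_j$ are squares of independent standard Gaussians,
independent of the eigenvalues, and $\bar\gamma$ is their arithmetic
mean. We define continuous increasing phases $\theta$ and $\chi$ by
\begin{equation}
\begin{split}
K(E)&=\frac1{\pi(1-r)}\sum_j\frac{w_j}{E-\lambda_j}=\cot\frac{\theta(E)}2,\\
\Sigma(E)&=\pi(1-r)\sum_n\frac{V^2}{E-\epsilon_n}=\cot\frac{\chi(E)}2 .
\end{split}
\label{phases}
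\end{equation}
Since $\hat V$ has rank one,
$\det(E-H)=(1-K\Sigma)\prod_j(E-\lambda_j)\prod_n(E-\epsilon_n)$.
This is $\cos[(\theta+\chi)/2]$ times a factor which never vanishes. As
in quantum defect theory \cite{seaton}, the levels are therefore given
by a phase condition, $\theta+\chi=\pi$ modulo $2\pi$.

Let $\alpha=\chi(s)-\chi(0)$. For $M\to\infty$, $\Sigma(E)$ tends to
$\eta\cot\pi r(E-\epsilon_0)$, so that $\chi$ gains $2\pi$ in each
period $1/r$. Hence $\lfloor\alpha/2\pi\rfloor=\lfloor rs\rfloor$, the
average of $\alpha$ is $2\pi rs$, and
\begin{equation}
\cot\frac\alpha2=\frac{1+\Sigma(0)\Sigma(s)}{\Sigma(0)-\Sigma(s)}
=\frac{g\cos\pi rs+\sqrt{g^2-1}\,\cos\omega}{\sin\pi rs}.
\label{alpha}
\end{equation}
Here $\omega=\pi r(s-2\epsilon_0)$, shifted by $\pi$ if $\eta<1$. This
angle is uniformly distributed.

The second step gives the limit of the chaotic phase. We claim that
$\theta(0)$ becomes uniform modulo $2\pi$ and independent of
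$\theta(s)-\theta(0)$, and that this increment converges in law to
$\Delta_t$, with $t=\pi(1-r)s/2$. The process $\Delta$ is the unique
solution \cite{ks} of the It\^o equation
\begin{equation}
d\Delta_t=4\,dt+\frac4{\sqrt t}\sin\frac{\Delta_t}2\,d{\cal B}_t,
\qquad \Delta_t\ge0,\quad\langle\Delta_t\rangle=4t,
\label{sde}
\end{equation}
where ${\cal B}$ is a standard Brownian motion.

Consider first the circular orthogonal ensemble, with eigenphases
$\varphi_j=2\pi(1-r)\lambda_j/N$ in $(-\pi,\pi]$. In this case we take
$K=N^{-1}\sum_jw_j\cot[(\varphi-\varphi_j)/2]$, with
$\varphi=2\pi(1-r)E/N$. Then $iK$ is the Carath\'eodory function, at
$\zeta=e^{i\varphi}$, of the measure with masses $w_j/N$ at the points
$e^{i\varphi_j}$. By the theorem of Geronimus \cite{simon},
$e^{i\theta}=b_0$, where
\begin{equation}
b_k=\zeta\,\frac{b_{k+1}+a_k}{1+\bar a_kb_{k+1}},\qquad
b_{N-1}=a_{N-1}\zeta,
\end{equation}
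and the $a_k$ are the Verblunsky coefficients of the measure. Killip
and Nenciu \cite{kn} proved that these are independent, that $a_{N-1}$
is uniform on the unit circle, and that the others have densities
proportional to $(1-|a_k|^2)^{(N-k-3)/2}$ in the unit disk. The
functions $\bar a_{N-1}b_k$ obey the same recursion with coefficients
$\bar a_{N-1}a_k$, which have the same laws and are independent of
$a_{N-1}$. So $\theta(0)$ is uniform and independent of the increment.
Read from $k=N-1$ downwards, this recursion is the Pr\"ufer recursion
of Killip and Stoiciu \cite{ks} for Dyson index 1. They proved that the
phase gained between $\varphi=0$ and $\varphi=4t/N$ converges in law to
$\Delta_t$; Eq.~(\ref{sde}) is their equation with the time rescaled.

We pass to the GOE by truncation, in the manner of Ref.~\cite{bead}.
The two ensembles have the same local limit \cite{mehta}, and
$\bar\gamma\to1$. If only the terms with $|\lambda_j|\le\Lambda$ are
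kept in $K$, the two phases therefore have the same limit law. For
$0\le E\le s<\Lambda/2$, the omitted terms are bounded by a constant
times
\begin{equation}
\frac1{\bar\gamma}\left(\Bigl|{\sum}'(\gamma_j-1)u(\lambda_j)\Bigr|
+\Bigl|{\sum}'u(\lambda_j)\Bigr|+{\sum}'\gamma_j\lambda_j^{-2}\right),
\label{tail}
\end{equation}
where the sums run over $|\lambda_j|>\Lambda$. The function
$u(\lambda)$ is $1/\lambda$ or the corresponding cotangent. It is odd,
with $u=O(1/\lambda)$ and $u'=O(1/\lambda^2)$. In both ensembles, the
number of levels between $0$ and $\lambda$ differs from the integral of
an even bounded density (semicircular or uniform) by a quantity of mean
square $O(\ln(2+|\lambda|))$, uniformly in $N$ \cite{nv}. Summation by
parts, and the independence of the $\gamma_j$, show that the three
terms in Eq.~(\ref{tail}) have averages $O(\Lambda^{-1/2})$,
$O(\sqrt{\ln\Lambda}/\Lambda)$ and $O(1/\Lambda)$. A change
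$\varepsilon$ in $K$ changes $\theta$ by at most $2|\varepsilon|$.
Letting $N\to\infty$ and then $\Lambda\to\infty$ proves the claim.

The same argument applies to any fixed translate of $[0,s]$. Now let
$\ell(x)$, for $x\ge0$, be the piecewise linear function with nodes
$\ell(2\pi n)=z^n$. Averaging $z^n$ over the uniform phase $\theta(0)$
gives $\ell(\alpha+\Delta_t)$. Consequently
\begin{equation}
F(s;z)=\int_0^\pi\frac{d\omega}{\pi}\,\Phi(t,\alpha),\qquad
\Phi(t,\alpha)=\langle\ell(\alpha+\Delta_t)\rangle .
\label{Phi}
\end{equation}
As $\Phi(t,\alpha+2\pi)=z\Phi(t,\alpha)$, Eq.~(\ref{main}) will follow
from Eq.~(\ref{alpha}) and the identity
\begin{equation}
\Phi(t,\alpha)=G\left(t,t\cot\frac\alpha2\right),\qquad 0<\alpha<2\pi .
\label{key}
\end{equation}

The third step characterizes $\Phi$. The distribution
$\ell''(\alpha+\Delta)$ is supported where $\alpha+\Delta$ is a
multiple of $2\pi$, and there $\sin^2(\Delta/2)=\sin^2(\alpha/2)$. We
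integrate $\ell(\alpha+\Delta_t)$ against a smooth test function of
$\alpha$, apply It\^o's formula, and use this equality. The result is
\begin{equation}
t\,\partial_t\Phi=4t\,\partial_\alpha\Phi
+8\sin^2\frac\alpha2\;\partial_\alpha^2\Phi
\label{pde}
\end{equation}
in the weak sense. This is the backward equation of the stochastic sine
equation \cite{vv,nik}. For $t>0$ and $0<\alpha<2\pi$ it is parabolic
with smooth coefficients, so $\Phi$ is smooth there. Moreover, $\Phi$
is continuous up to $\alpha=0$ and $2\pi$, and
\begin{equation}
\Phi(t,2\pi)=z\Phi(t,0),\qquad
\lim_{t\to0}\ \sup_{0\le\alpha\le2\pi}
\left|\Phi(t,\alpha)-1+(1-z)\frac{\alpha}{2\pi}\right|=0 .
\label{bc}
\end{equation}
The limit holds because $\ell$ is Lipschitz and
$\langle\Delta_t\rangle=4t$.

These properties determine $\Phi$. Let $\delta\Phi$ be the difference
of two functions which have them, and take $0<t_0\le t\le T$. The
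function $B=3\ln(t/t_0)+\ln(2\pi/\alpha)$ is nonnegative and diverges
at $\alpha=0$. It is a strict supersolution of Eq.~(\ref{pde}), since
$3+4t/\alpha-8\alpha^{-2}\sin^2(\alpha/2)\ge1$. The maximum of
$\pm\delta\Phi-\varepsilon B$ is therefore reached at $t=t_0$ or at
$\alpha=2\pi$. Letting $\varepsilon\to0$, we see that
$\max|\delta\Phi|$ is at most the larger of
$\max_\alpha|\delta\Phi(t_0,\alpha)|$ and $z\max|\delta\Phi|$. As
$z<1$, it is bounded by the former, which vanishes when $t_0\to0$.

The fourth step shows that $G$ solves Eq.~(\ref{pde}). In the variable
$y=t\cot(\alpha/2)$, this equation reads
\begin{equation}
t\,\partial_tG=2(y^2+t^2)(\partial_y^2-\partial_y)G+3y\,\partial_yG .
\label{pdeG}
\end{equation}
We start from two classical properties of the sine kernel
\cite{mehta,slepian}. The operator
$L_k=\partial_k(k^2-1)\partial_k+t^2k^2$ satisfies $L_kS=L_qS$, as one
checks from Eq.~(\ref{kernel}). It is symmetric on $(0,1)$ when acting
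on smooth even functions. Thus $(L_k-L_q)R$ solves the homogeneous form
of Eq.~(\ref{res}), and $L_kR=L_qR$. Next, replacing the interval
$(0,1)$ by $(0,a)$ turns $D(t)$ into $D(at)$, and $R$ into
$a^{-1}R(k/a,q/a)$ with $t$ replaced by $at$. At $a=1$, the derivatives
of $\ln D$ and $R$ with respect to the endpoint are $-R(1,1)$ and
$R(k,1)R(1,q)$. Hence
\begin{equation}
tD'=-D\,R(1,1),\qquad
(t\partial_t-k\partial_k-q\partial_q-1)R=R(k,1)R(1,q).
\label{scale}
\end{equation}
At $q=1$ we have $L_qR=2\partial_qR+t^2R$, and Eq.~(\ref{scale})
eliminates $\partial_qR$. With $m=k^2-1$ and $f(t,k)=D(t)R(k,1)$, we
obtain the linear equations
\begin{equation}
2t\,\partial_tf=(\partial_k^2+t^2)(mf),\qquad f(t,1)=-tD' .
\label{f}
\end{equation}

Consider now
\begin{equation}
Q(t,c)=D(t)-\int_1^{k_*}e^{-cm}f(t,k)\,dk,
\end{equation}
where $k_*=\infty$ for $c>0$ and $k_*=0$ for $c<0$. Equation~(\ref{h})
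says that $(1+z)h=Q(t,c_+)+zQ(t,-c_-)$. We use the identity
\begin{equation}
\left[2c^2\partial_c^2+\left(c-2c^2-\frac{t^2}2\right)\partial_c\right]e^{-cm}
=\frac m2(\partial_k^2+t^2)e^{-cm}
\end{equation}
and integrate twice by parts. There is no boundary term at $k_*$, by
decay or by parity. The one at $k=1$ contributes $-f(t,1)=tD'$. By
Eq.~(\ref{f}), we get \cite{note}
\begin{equation}
t\,\partial_tQ=2c^2\partial_c^2Q+\left(c-2c^2-\frac{t^2}2\right)\partial_cQ .
\label{pdeQ}
\end{equation}
The numbers $c_+$ and $-c_-$ are the two roots of $y=c-t^2/(4c)$. For
either root, let $\sigma=c+t^2/(4c)$, so that $\sigma^2=y^2+t^2$. Then
$c\partial_c=\sigma\partial_y$ and
$t\partial_t|_c=t\partial_t|_y-(\sigma-y)\partial_y$, while the
operator on the right of Eq.~(\ref{pdeQ}) is
$2(c\partial_c)^2-(1+2\sigma)c\partial_c$. The terms odd in $\sigma$
cancel. Both roots thus give the same equation, and
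\begin{equation}
t\,\partial_th=2(y^2+t^2)(\partial_y^2-\partial_y)h+y\,\partial_yh .
\label{pdeh}
\end{equation}

This differs from Eq.~(\ref{pdeG}) only in the last coefficient, and
the half derivative supplies the difference. Define
$I_a=(1-\partial_y)^{-a}$ for $a>0$ by
\begin{equation}
I_ah(y)=\frac1{\Gamma(a)}\int_0^\infty v^{a-1}e^{-v}h(y+v)\,dv,
\end{equation}
and let $A=(1-\partial_y)I_{1/2}$, so that $G=Ah$. The integrals can be
differentiated freely, since the derivatives of $h$ grow at most
polynomially as $y\to+\infty$. From $I_ay=yI_a+aI_{a+1}$ and
$(1-\partial_y)I_{a+1}=I_a$, we find $Ay=yA-\frac12I_{1/2}$ and
$Ay^2=y^2A-yI_{1/2}-\frac14I_{3/2}$. Therefore
\begin{equation}
\begin{split}
A\,2y^2(\partial_y^2-\partial_y)
&=\left[2y^2(\partial_y^2-\partial_y)+2y\partial_y\right]A
+\tfrac12\partial_yI_{1/2},\\
A\,y\partial_y&=y\partial_yA-\tfrac12\partial_yI_{1/2}.
\end{split}
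\end{equation}
The terms in $I_{1/2}$ cancel in the sum, so that $A$ maps
Eq.~(\ref{pdeh}) to Eq.~(\ref{pdeG}).

The last step is to check the conditions (\ref{bc}) for $G$. All
estimates are for $t\le T$. Equations (\ref{kernel}) and (\ref{res})
give
\begin{equation}
R(k,1)=\frac{2\xi}\pi\int_0^t\psi(\mu)\cos k\mu\,d\mu,\qquad
\psi(\mu)=\cos\mu+\int_0^1R(q,1)\cos q\mu\,dq .
\end{equation}
Thus $R(k,1)=O(t)$ uniformly in real $k$, while $D=1+O(t)$ and
$\psi=1+O(t)$ on $[0,t]$. A Gaussian integration over $k$ yields
\begin{equation}
J_+=\frac{\xi e^{c_+}}{\sqrt{\pi c_+}}\int_0^t\psi(\mu)e^{-\mu^2/4c_+}d\mu
-\int_0^1e^{c_+(1-k^2)}R(k,1)\,dk .
\label{gauss}
\end{equation}
From the definitions of $J_\pm$ and from $4c_+c_-=t^2$, we also have
$c_+\partial J_+/\partial c_+=O(t/\sqrt{c_+})=O(\sqrt{c_-})$ and
$c_-\partial J_-/\partial c_-=O(t)$. It follows that
\begin{equation}
\partial_yh=O\bigl((y^2+t^2)^{-1/4}\bigr).
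\label{der}
\end{equation}

For $y\to+\infty$, $J_+\to0$ and $J_-\to\psi(0)-1$. For $y\to-\infty$,
$J_-\to0$, and Eq.~(\ref{gauss}) gives $J_+\to1-z^2\psi(0)$. By
Eq.~(\ref{der}), $G$ has the same limits as $h$, locally uniformly in
$t>0$:
\begin{equation}
G(t,+\infty)=D\,\frac{1+z\psi(0)}{1+z},\qquad
G(t,-\infty)=D\,\frac{z+z^2\psi(0)}{1+z}.
\label{ends}
\end{equation}
This gives the continuity at $\alpha=0$ and $2\pi$ and the first
condition in Eq.~(\ref{bc}).

For the second condition, we note that
$h=1-(1-z)\erf\sqrt{c_-}+O(t)$ uniformly in $y$. This follows from
Eq.~(\ref{gauss}) when $c_+\le1$. When $c_+\ge1$, both $J_+$ and
$\sqrt{c_-}$ are $O(t)$. On the other hand, $\alpha/2\pi$ is, as a
function of $y$, the convolution of the indicator of $y<0$ with
$p_t(y)=t/[\pi(y^2+t^2)]$. Writing $y_-=\max(-y,0)$, we therefore have
\begin{equation}
I_{1/2}\frac{\alpha}{2\pi}=p_t*\erf\sqrt{y_-}
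=\erf\sqrt{c_-}+O(t|\ln t|),\qquad t\to0 .
\label{poisson}
\end{equation}
To obtain the last equality, write
$\erf\sqrt x=2\sqrt{x/\pi}+\tau(x)$. For the first term, the Poisson
formula gives exactly $p_t*\sqrt{y_-}={\rm Im}\sqrt{y+it}=\sqrt{c_-}$.
For the second, use $0\le c_--y_-\le t/2$ and the fact that
$|\tau(x)-\tau(x')|$ is at most a constant times
$\min(|x-x'|,|x-x'|^{1/2})$.

The remainder $\rho=h-1+(1-z)I_{1/2}(\alpha/2\pi)$ is thus
$O(t|\ln t|)$ uniformly in $y$. Its derivative is $O(t^{-1/2})$, by
Eq.~(\ref{der}) and because $I_{1/2}p_t=O(t^{-1/2})$. We split the
integral which defines $A\rho$ at $v_0=t^{3/2}$ and integrate by parts
for $v>v_0$. This gives
\begin{equation}
G-1+(1-z)\frac{\alpha}{2\pi}=A\rho
=O\bigl(v_0^{1/2}\sup|\partial_y\rho|+v_0^{-1/2}\sup|\rho|\bigr)
=O(t^{1/4}|\ln t|).
\end{equation}
Both conditions (\ref{bc}) hold. This proves Eq.~(\ref{key}), and with
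it Eq.~(\ref{main}).

We now turn to the consequences. The coupling enters Eq.~(\ref{main})
only through $g$, so the spacing distributions of all orders are
invariant under $\eta\to1/\eta$. From here on we take $z=0$.
Equation~(\ref{ends}) then gives $\Phi(t,0)=\det(1-S)$, which is
Gaudin's formula. As it was not used in the proof, this is a check of
the calculation. Since $\Phi$ is convex in $\alpha$ and the average of
$\alpha$ is $2\pi rs$, we also have
\begin{equation}
G(t,t\cot\pi rs)\le F(s)\le(1-rs)D(t),\qquad 0<s<1/r .
\end{equation}
The lower bound is reached at $\eta=1$. This coupling therefore
minimizes the variance $2\int_0^\infty F\,ds-1$ of the spacings. The
upper bound is the gap probability of two independent spectra, and it
is approached both for $\eta\to0$ and for $\eta\to\infty$.

The level repulsion is obtained by expanding in $t$ at fixed $y>0$. The
Fredholm series give $D=1-2t/\pi+2t^3/(9\pi)+O(t^5)$ and
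$f=(2/\pi)[t-t^3(k^2+1)/6]+O(t^5)$, and we have
$c_+=y+t^2/(4y)+O(t^4)$. An integration by parts shows that
$y^{-1}\int_1^\infty me^{-ym}dk
=\frac23\int_1^\infty k(k^3-3k+2)e^{-ym}dk$. Hence
\begin{equation}
h=1-\frac{2t}\pi+\frac{2t^3}{9\pi}
-\frac2\pi\int_1^\infty e^{-ym}\left[t-\frac{t^3}6(m^2+2k)\right]dk+O(t^5).
\end{equation}
Since $Ae^{-ym}=ke^{-ym}$, this leads to
\begin{equation}
G=1-\frac{2t}\pi-\frac\alpha{2\pi}
+\frac{2t^3}{9\pi}\int_0^\infty e^{-v}\left(1+\frac vy\right)^{3/2}dv+O(t^5).
\end{equation}
These are convergent expansions, because $f$ is entire in $t$ and grows
at most exponentially in $k$. The argument $y$ in Eq.~(\ref{main}) is
even and analytic in $s$, and it is positive at $s=0$ for every
$\omega$. We may thus differentiate twice, with the result
\begin{equation}
P(s)=\frac{\pi^2}6(1-r)^3\,s\int_0^\pi\frac{d\omega}\pi\int_0^\infty dv\,e^{-v}
\left(1+\frac{2\nu v}{g+\sqrt{g^2-1}\,\cos\omega}\right)^{3/2}+O(s^3).
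\label{small}
\end{equation}
The repulsion is always linear. For $r\to0$ at fixed $\eta$, the slope
tends to the GOE value $\pi^2/6$. For $V\to0$, it behaves as
$\sqrt{\pi/2}\,r(1-r)/V$. This is the value found directly for isolated
pairs made of a regular and a chaotic level, coupled by a Gaussian
element of variance $V^2$.

At the other end of the distribution, Eq.~(\ref{main}) shows that no
spacing exceeds $1/r=1+1/\nu$, as observed in Ref.~\cite{zdd}. The
approach to this cutoff is given by
\begin{equation}
\ln\int_s^\infty P(s')\,ds'\sim-\frac{\min(\eta,1/\eta)}{2\nu(1-rs)},
\qquad s\uparrow1/r .
\label{edge}
\end{equation}
In particular, the $\delta$ peak which the uncoupled series produces at
$s=1/r$ is absent for every $V>0$.

To prove Eq.~(\ref{edge}), we apply the maximum principle to
Eq.~(\ref{pdeG}) for $y\le0$. There, Eq.~(\ref{Phi}) gives
$0\le G\le\pi^{-1}\arctan(t/|y|)$, which controls $G$ at $y=0$, for
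$y\to-\infty$ and for $t\to0$. As $e^y$ is a supersolution, $G\le e^y$.
For a lower bound, take $t_0>0$ and $\kappa=1+\varepsilon/(t-t_0)$.
The function $e^{\kappa y}$ vanishes as $t\downarrow t_0$. It is a
subsolution for $t_0<t\le T$ and $y\le-3T/\varepsilon$, because
$y^2\kappa(\kappa-1)$ is then at least as large as each of
$t|y|(\kappa-1)^2/\varepsilon$ and $3\kappa|y|$. By the strong maximum
principle, $G$ is positive on the line $y=-3T/\varepsilon$. It
therefore exceeds a positive multiple of $e^{\kappa y}$ in this region.
As $\varepsilon$ is arbitrary, $\ln G\sim y$ for $y\to-\infty$, locally
uniformly in $t>0$.

When $s\uparrow1/r$, we have $t\to\pi/(2\nu)$, and the integral in
Eq.~(\ref{main}) is dominated by $\omega=0$. Since
$g-\sqrt{g^2-1}=\min(\eta,1/\eta)$, $\ln F(s)$ has the asymptotic form
(\ref{edge}). By convexity,
$F(s)/\delta\le-F'(s)\le F(s-\delta^2)/\delta^2$ with $\delta=1/r-s$,
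so that $\ln[-F'(s)]$ has the same form. This is Eq.~(\ref{edge}).

These results concern the random matrix model. That the model describes
diamagnetic hydrogen and the quartic oscillator rests on the numerical
comparison of Ref.~\cite{zdd}, and is not proved here. The solution
does bear on the analysis of such spectra, in two ways.

The first is the determination of the parameters. In Ref.~\cite{zdd},
$\nu$ was fixed by identifying the largest observed spacing with the
cutoff. By Eq.~(\ref{edge}), the value exceeded by one spacing in
${\cal N}$ falls short of the cutoff by a relative amount asymptotic to
$\min(\eta,1/\eta)/(2\nu\ln{\cal N})$. This procedure thus
overestimates $\nu$, with an error which decreases only
logarithmically with the size of the sample. A fit of Eq.~(\ref{main})
avoids this and requires no simulation. It determines the coupling up
to the exchange of $\eta$ and $1/\eta$.

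The second is the extension to more realistic series, a possibility
raised in Ref.~\cite{zdd}. Equal spacing and constant coupling were
used only to compute $\alpha$. For a true Rydberg series, or for any
levels $\epsilon_n$ and couplings $\hat V_{nj}=V_n$ independent of
$H_N$, one simply replaces $V^2$ by $V_n^2$ in Eq.~(\ref{phases}).
Whenever the increment $\alpha$ has a limit, the generating function of
the number of levels is
$z^{\lfloor\alpha/2\pi\rfloor}G(t,t\cot(\alpha/2))$. The single
function $G$ therefore gives the counting statistics of any such
spectrum attached to a GOE through one channel.

\begin{thebibliography}{99}
\bibitem{bgs} O. Bohigas, M.J. Giannoni and C. Schmit,
Phys. Rev. Lett. {\bf 52}, 1 (1984).

\bibitem{gaudin} M. Gaudin, Nucl. Phys. {\bf 25}, 447 (1961).

\bibitem{mehta} M.L. Mehta, {\it Random Matrices}, 3rd ed.
(Elsevier, Amsterdam, 2004).

\bibitem{zdd} J. Zakrzewski, K. Dupret and D. Delande,
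Phys. Rev. Lett. {\bf 74}, 522 (1995); arXiv:chao-dyn/9501016.

\bibitem{am} I.L. Aleiner and K.A. Matveev,
Phys. Rev. Lett. {\bf 80}, 814 (1998).

\bibitem{bls} E. Bogomolny, P. Leboeuf and C. Schmit,
Phys. Rev. Lett. {\bf 85}, 2486 (2000).

\bibitem{depace} A. De Pace, A. Molinari and H.A. Weidenm\"uller,
{\it Interaction of regular and chaotic states}, arXiv:nucl-th/0611009.

\bibitem{poli} C. Poli, G.A. Luna-Acosta and H.-J. St\"ockmann,
Phys. Rev. Lett. {\bf 108}, 174101 (2012).

\bibitem{ks} R. Killip and M. Stoiciu, Duke Math. J. {\bf 146}, 361
(2009); arXiv:math-ph/0608002.

\bibitem{vv} B. Valk\'o and B. Vir\'ag, Invent. Math. {\bf 177}, 463
(2009).

\bibitem{nik} A. Nikeghbali, {\it Independent random variables,
individual eigenvalues and spacings in beta ensembles},
arXiv:2612.45702.

\bibitem{bv} A. Bloemendal and B. Vir\'ag,
Probab. Theory Relat. Fields {\bf 156}, 795 (2013).

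\bibitem{rr} J.A. Ram\'{\i}rez and B. Rider,
Probab. Theory Relat. Fields {\bf 169}, 425 (2017); arXiv:1506.04988.

\bibitem{rumanov} I. Rumanov, {\it Hard edge for $\beta$-ensembles and
Painlev\'e III}, Int. Math. Res. Not. (2014); arXiv:1212.5333.

\bibitem{mo} M.Y. Mo, Commun. Pure Appl. Math. {\bf 65}, 1528 (2012).

\bibitem{seaton} M.J. Seaton, Rep. Prog. Phys. {\bf 46}, 167 (1983).

\bibitem{simon} B. Simon, {\it Orthogonal Polynomials on the Unit
Circle}, Part 1 (American Mathematical Society, Providence, 2005).

\bibitem{kn} R. Killip and I. Nenciu, Int. Math. Res. Not. {\bf 2004},
2665 (2004).

\bibitem{bead} J. Najnudel and B. Vir\'ag, {\it The bead process for
beta ensembles}, Probab. Theory Relat. Fields {\bf 179}, 589 (2021).

\bibitem{nv} J. Najnudel and B. Vir\'ag, {\it Uniform point variance
bounds in classical beta ensembles}, Random Matrices Theory Appl.
{\bf 10}, 2150033 (2021); arXiv:1904.00858.

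\bibitem{slepian} D. Slepian and H.O. Pollak,
Bell Syst. Tech. J. {\bf 40}, 43 (1961).

\bibitem{note} For $c>0$, Eq.~(\ref{pdeQ}) is the hard edge equation of
Refs.~\cite{rr,rumanov} in the {\it unitary} class, with Bessel index
$-1/2$ and spectral variable $t^2/4$. The form of $Q$ for $c>0$ was
suggested by the perturbed Bessel kernel of P. Desrosiers and
P.J. Forrester, Int. Math. Res. Not. {\bf 2006}, 27395 (2006). The
derivation given here does not depend on these results.
\end{thebibliography}
\end{document}
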